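\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{pithm}{Period--Index Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
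\newcommand{\x}{\mathbf x}

\title[Admissible groups: the wild case]{Admissible groups over two dimensional complete local domains: the wild case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the quotient field of a two dimensional complete local domain with separably closed residue field $k$ of characteristic $p$. We determine all admissible groups over $K$ in equal characteristic, and those of order prime to $p$ in mixed characteristic. For $k$ algebraically closed and $p$ odd, we also determine all admissible groups over $\Quot(W(k)[[x]])$: their Sylow $p$-subgroups are metacyclic and their other Sylow subgroups are abelian of rank at most $2$. This uses a new theorem, that period equals index over $K$ in mixed characteristic when $k$ is algebraically closed. Finally, we show that in mixed characteristic the answer depends on the ring.
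\end{abstract}

\maketitle
\rightline{MR Classification: 12E30, 16S35, 16K50}

\section*{Introduction}

Two dimensional complete local domains describe algebraic and arithmetic surfaces near a point. Their quotient fields are among the few fields for which one can hope to answer completely a question of Schacher [Sch68]: which finite groups $G$ are \textbf{admissible} over a field $K$? This means that some $K$-central division algebra has a maximal subfield which is Galois over $K$ with group $G$.

Harbater--Hartmann--Krashen [HHK11] brought patching to this question. They treated function fields of curves over a complete discretely valued field with algebraically closed residue field, for groups of order prime to the residue characteristic. The admissible ones are those whose Sylow subgroups are abelian of rank at most $2$. Neftin--Paran [NP10] obtained the same criterion over two dimensional complete local domains with separably closed residue field, for groups of order prime to the characteristic. Their proof passes through a coefficient field, so it concerns equicharacteristic rings. (The preprint version of their theorem omits this restriction. Part (b) below shows that it is needed.)

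Less is known when the residue characteristic $p$ divides $|G|$. In characteristic $p$, a theorem of Saltman [Sa77] implies that every $p$-group is admissible over $k((x,y))$; see [Gu20] and [Da23, \S3]. Davidov [Da23] used this to remove the condition on $|G|$ from the theorem of [HHK11] in equal characteristic. For the fields of [NP10], a related question was raised by T\^an [Ta11, Question 3.2(2)]. In mixed characteristic, the results of [HHK11] and [RS13] concern the part of $G$ that is prime to $p$, and we know of no earlier classification at $p$.

In this work we treat both the wild case and the case of mixed characteristic.

\begin{mainthm}
Let $R$ be a complete local domain of dimension $2$, with separably closed residue field $k$ of characteristic $p\ge0$, and let $K=\Quot(R)$. For a finite group $G$, consider the condition
\[
(*)\qquad\text{for every prime $\ell\ne p$, the Sylow $\ell$-subgroups of $G$ are abelian of rank at most $2$.}
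\]
\begin{enumerate}
\item[(a)] Suppose that $\chr K=p$, or that $p\nmid|G|$. Then $G$ is admissible over $K$ if and only if $(*)$ holds.
\end{enumerate}
Now let $k$ be algebraically closed, $p>0$, and $R=O[[x]]$, where $O$ is a complete discrete valuation ring of characteristic $0$ with residue field $k$ and absolute ramification index $e$.
\begin{enumerate}
\item[(b)] Suppose that $e<p-1$, for example that $O=W(k)$ with $p$ odd. Then $G$ is admissible over $K$ if and only if $(*)$ holds and the Sylow $p$-subgroups of $G$ are metacyclic.
\item[(c)] Every $G$ satisfying $(*)$ is admissible over $K$ as soon as $e$ exceeds a bound depending only on $G$ and $p$. On the other hand, for each fixed $O$, the group $(\Z/p)^r$ is not admissible over $K$ for large $r$.
\end{enumerate}
\end{mainthm}

Part (a) settles the equicharacteristic case. By part (c), no criterion in terms of $G$ and $p$ alone can cover all rings of mixed characteristic. We do not determine the admissible groups over each such ring; see Remark \ref{last}.

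The restrictions in (b) and (c) rest on the following result.

\begin{pithm}
Let $R$ be a complete local domain of dimension $2$ and characteristic $0$, with algebraically closed residue field of characteristic $p>0$. Then $\ind(\alpha)=\per(\alpha)$ for all $\alpha\in\Br(\Quot(R))$.
\end{pithm}

For classes of order prime to $p$ this is due to Colliot-Th\'el\`ene--Ojanguren--Parimala [COP02]. For $p$-primary classes, the general bounds known to us over these and similar fields do not go beyond $\ind\mid\per^2$; see [PS14], [HHK15, Theorem 4.23] and [Sr25].

We proceed as follows. Section 1 sets up patching on a resolution of $\Spec R$, by adapting the methods of [HHK09] and [HHK11]. It reduces the Period--Index Theorem to a statement about a single valuation. In Section 2 we prove that statement by a Newton polygon algorithm for sums of symbols. The algorithm uses the filtration of Bloch--Kato [BK86], and is in the spirit of Kato's simplification of wildly ramified characters by blowing up [Ka94]. Section 3 derives the restrictions on Sylow subgroups. In Section 4 we realize the Sylow subgroups and patch them together, following the strategy of [HHK11] and [NP10].

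\section{Patching on regular models}

Throughout, $R,k,p,K$ are as in the first sentence of the Main Theorem. The normalization of $R$ in a finite extension of $K$ is a ring of the same kind. In particular, we may assume that $R$ is normal. We write $K_\q^h$ for the henselization of $K$ at a prime $\q$ of height one. We freely use that the index of a Brauer class does not change from a henselian discretely valued field to its completion.

\begin{construction}[Models and patches]
A \textbf{model} is a regular scheme $X$, projective and birational over $\Spec R$, whose reduced closed fibre $Y$ is a curve. Models exist by [Li78], and the blow-up of a model at a closed point is a model. For $\xi\in Y$, closed or not, let $R_\xi$ be the completion of $\mathcal O_{X,\xi}$, and let $K_\xi=\Quot(R_\xi)$.

A \textbf{branch} at a closed point $Q$ is a minimal prime $\wp$ of the ideal of $Y$ in $R_Q$. Let $R_\wp$ be the completion of $(R_Q)_\wp$, and let $K_\wp=\Quot(R_\wp)$. Then $R_\wp\supseteq R_\eta$, where $\eta$ is the generic point of the component of $Y$ on which $\wp$ lies. Let $\mathfrak X$ be the formal completion of $X$ along $Y$.
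\end{construction}

\begin{lemma}\label{glue}
Let $\Sigma$ be a finite set of closed points of $Y$.
\begin{enumerate}
\item[(a)] To give a coherent sheaf on $X$ is equivalent to giving a coherent sheaf on $\mathfrak X\smallsetminus\Sigma$, a finite $R_Q$-module for each $Q\in\Sigma$, and an isomorphism between the two induced $R_\wp$-modules for each branch $\wp$ at a point of $\Sigma$. The equivalence respects tensor products.
\item[(b)] Let $t\in R_Q$ be an equation of $Y$, and let $\Lambda^0$ be an $R_Q$-lattice in a finite dimensional $K_Q$-space $V$. For each branch $\wp$ at $Q$ let $\Lambda_\wp$ be an $R_\wp$-lattice in $V\otimes K_\wp$. Then $\Lambda=\Lambda^0[1/t]\cap\bigcap_\wp\Lambda_\wp$ is an $R_Q$-lattice, and $\Lambda\otimes R_\wp=\Lambda_\wp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mathcal I$ be the ideal of $Y$. The punctured spectrum of $R_Q/\mathcal I^n$ is $\coprod_\wp\Spec R_\wp/\mathcal I^n$. So the analogue of (a) on the curve $V(\mathcal I^n)$ is formal gluing of modules [St, Tag 05ES]. Pass to the limit over $n$ and apply Grothendieck's existence theorem.

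(b) For large $N$, $\Lambda$ lies in $t^{-N}$ times the double dual of $\Lambda^0$, so it is finitely generated. Any element of $V\cap\Lambda_\wp$ is brought into $\Lambda$ by a multiplier in $R_Q\smallsetminus\wp$. Hence $\Lambda$ localizes at $\wp$ to $V\cap\Lambda_\wp$, whose completion is $\Lambda_\wp$.
\end{proof}

The next proposition is a variant of [HHK09, Theorem 5.1].

\begin{proposition}\label{index}
For $\alpha\in\Br(K)$, $\ind(\alpha)$ is the least common multiple of the numbers $\ind(\alpha_{K_\xi})$, $\xi\in Y$.
\end{proposition}

\begin{proof}
Let $d$ be this least common multiple, so that $d\mid\ind(\alpha)$. Represent $\alpha$ by an algebra $B$ of degree $n$, and choose an $R$-order $B_0$ in $B$. Over any field, the index divides $d$ if and only if $B$ has a module of dimension $nd$.

Let $\eta$ be a generic point of $Y$. Such a module exists over the henselization of $K$ at $\eta$. Hence it exists over the function field of an \'etale neighbourhood $Z\to X$ of $\eta$ with trivial residue extension. Extend it to a torsion-free coherent sheaf on $Z$ with an action of $B_0$. After shrinking $Z$, we may assume that $Z\times_XY$ maps isomorphically onto an open subset of $Y$ which meets no other component. The formal completion of $Z$ is then open in $\mathfrak X$. Doing this for all $\eta$, we get a sheaf with $B_0$-action on $\mathfrak X\smallsetminus\Sigma$, for some finite $\Sigma$.

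For $Q\in\Sigma$ choose a $B\otimes K_Q$-module of dimension $nd$. Over each $K_\wp$ it is isomorphic to the module already chosen, since the dimensions agree. By Lemma \ref{glue}(b) it has a $B_0$-stable lattice matching our sheaf at all branches. Glue by Lemma \ref{glue}(a). The generic fibre is a $B$-module of dimension $nd$ over $K$.
\end{proof}

\begin{definition}
A \textbf{$G$-pair} over a field $F$ is a pair $(\varphi,\alpha)$, where $\varphi\colon\Gal(F)\to G$ is a continuous homomorphism, taken up to conjugacy, and $\alpha\in\Br(F)$ is split by the fixed field of $\ker\varphi$.
\end{definition}

Let $L$ be the $G$-Galois algebra defined by $\varphi$. As $H^2(G,L^\times)\cong\Br(L/F)$, a pair determines a crossed product $\bigoplus_{\sigma\in G}Lu_\sigma$ of class $\alpha$, up to a graded isomorphism which is equivariant on $L$. If $|G|$ divides $\ind(\alpha)$, this is a division algebra, so $L$ is a field and $G$ is admissible over $F$.

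\begin{proposition}\label{patch}
Let $(\varphi_0,\alpha_0)$ be a $G$-pair over $K$, and let $\Sigma$ be a finite set of closed points of $Y$. For $Q\in\Sigma$ let $(\varphi_Q,\alpha_Q)$ be a $G$-pair over $K_Q$ which agrees with $(\varphi_0,\alpha_0)$ over $K_\wp$ for each branch $\wp$ at $Q$. Then there is a $G$-pair $(\varphi,\alpha)$ over $K$ such that $\alpha_{K_Q}=\alpha_Q$ for $Q\in\Sigma$, and $\alpha_{K_\xi}=(\alpha_0)_{K_\xi}$ for $\xi\in Y\smallsetminus\Sigma$.
\end{proposition}

\begin{proof}
Let $B=\bigoplus Lu_\sigma$ be the crossed product of $(\varphi_0,\alpha_0)$, and let $R_L$ be the integral closure of $R$ in $L$. After scaling the $u_\sigma$, $\sigma\neq1$, the module $\bigoplus R_Lu_\sigma$ is a graded order. Let $\mathcal B$ be the sheaf of $\mathcal O_X$-algebras that it generates in $B$. Choose a similar order $\Lambda^0_Q$ in the crossed product $B_Q$ of $(\varphi_Q,\alpha_Q)$.

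Identify $B_Q\otimes K_\wp$ with $B\otimes K_\wp$, and apply Lemma \ref{glue}(b) to $\Lambda_Q^0$ and the lattices $\mathcal B\otimes R_\wp$. The result $\Lambda_Q$ is a graded subring whose identity component is $G$-stable, being an intersection of such subrings. Glue the $\Lambda_Q$ to $\mathcal B|_{\mathfrak X\smallsetminus\Sigma}$. The generic fibre is a graded $K$-algebra $B'$, with an action of $G$ on its identity component $L'$. It becomes $B_Q$ over $K_Q$ for $Q\in\Sigma$, and $B\otimes K_\xi$ over the other $K_\xi$. By descent, $B'$ is central simple of degree $|G|$ and $L'$ is a $G$-Galois subalgebra. So $L'$ splits $B'$, which gives the pair.
\end{proof}

\begin{lemma}\label{small}
\begin{enumerate}
\item[(a)] Every finite Galois extension $K'/K$ embeds in $K_\q^h$ for some $\q$ of height one.
\item[(b)] Let $K'\subseteq K_\q^h$ be finite over $K$. There are a model and a closed point $Q$ such that $K'$ embeds in $K_Q$, and $R_Q$ has regular parameters $t,s$ defining $Y$ and the strict transform of $V(\q)$, respectively.
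\end{enumerate}
\end{lemma}

\begin{proof}
(a) Assume $K'\ne K$, and let $R'$ be the normalization of $R$ in $K'$. Choose a primitive element $\theta$ in the maximal ideal of $R'$. Let $\q_1,\dots,\q_n$ be the height one primes of $R'$ containing $\prod_{\sigma\ne1}(\sigma\theta-\theta)$, and let $h\in R$ be a non-unit outside all of them. Each $\q_i$ contains $\theta-h^N$ for at most one $N\geq1$. So for some $N$, a height one prime $\q'\ni\theta-h^N$ is not among the $\q_i$. If $\sigma\q'=\q'$ then $\sigma\theta-\theta\in\q'$, so $\sigma=1$. Take $\q=\q'\cap R$.

(b) Starting from any model, repeatedly blow up the closed point $Q_i$ of the strict transform of $V(\q)$. The condition on parameters holds for large $i$, by embedded resolution. The union of the local rings at the $Q_i$ is a valuation ring of rank two with localization $R_\q$. Its henselization is the union of their henselizations, and the quotient field of this union contains $K^h_\q$. So $K'\subseteq K_{Q_i}$ for large $i$.
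\end{proof}

\section{Period and index}

Let $E$ be a henselian field of characteristic $0$, with a real valuation $v$ of residue characteristic $p>0$. Assume $\mu_p\subseteq E$, and put $\gamma_\infty=p\,v(p)/(p-1)$. We write $(a,b)\in\Br(E)[p]$ for the class of the symbol algebra of degree $p$, and call it a \textbf{symbol}. Symbols generate $\Br(E)[p]$ by [MS82]. The Steinberg relation for $(1-ac)/(1-a)$ gives
\begin{equation}\label{St}
(1-a,\,1-c)=\Bigl(1-ac,\ -a\,\frac{1-c}{1-a}\Bigr).
\end{equation}

\begin{construction}[Filtrations]\label{filt}
We consider a local ring $(A,\m)$ in $E$ and a group $S\subseteq E^\times$ of one of two kinds.
\begin{enumerate}
\item[(I)] $E$ is complete and discretely valued, and its residue field $\kappa$ satisfies $[\kappa:\kappa^p]=p$ and $\Br(\kappa)=0$. Here $A$ is the valuation ring, $\m=(\pi)$, and $S=E^\times$.
\item[(II)] The residue field of $E$ is algebraically closed. Here $A$ is a two dimensional regular local ring, dominated by the valuation ring and with the same residue field. It has regular parameters $x,y$ such that $S=A^\times x^\Z y^\Z$ contains $p$. We call $(A,x,y)$ a \textbf{chart}, and write $\x^m=x^{m_1}y^{m_2}$.
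\end{enumerate}
For an ideal $J\subseteq\m$ generated by elements of $S$, let $U(J)\subseteq\Br(E)$ be the group generated by the $(1+a,s)$ with $a\in J$, $s\in S$. By Hensel's lemma, $U(J)=0$ if $v(J)>\gamma_\infty$, and in case (II) also if $v(J)\ge\gamma_\infty$. The group $1+J$ is generated by the $1+a$ with $a\in J\cap S$, so \eqref{St} gives
\begin{equation}\label{units}
(1+a,1+c)\in U(J\m)\qquad(a\in J,\ c\in\m).
\end{equation}
In case (II), $A^\times=A^{\times p}(1+\m)$, so \eqref{units} holds with any unit in place of $1+c$.

In case (I), let $W=\Omega^1_\kappa\oplus\kappa\dlog\pi$, a space of dimension $2$. Put $\dlog(u\pi^j)=\dlog\bar u+j\dlog\pi$ for units $u$. By [BK86, \S4], for $n\ge1$ there is a surjective homomorphism
\[
\rho_n\colon W\to U(\m^n)/U(\m^{n+1}),\qquad \bar a\dlog s\mapsto(1+\pi^na,s).
\]

Call $f,g\in S$ \textbf{independent} if $\dlog f,\dlog g$ is a basis of $W$ (case I), or if their exponent vectors in $\Z^2$ are independent modulo $p$ (case II). In both cases, each element of $U(J)$ is then congruent modulo $U(J\m)$ to $(1+a,g)+(1+b,f)$ for some $a,b\in J$. Independence is unaffected by factors in $1+\m$.
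\end{construction}

\begin{lemma}\label{newton}
Let $f,g\in S$ be independent. Every class in $(f,g)+U(\m)$ is a symbol. If $f\in\m$, every class in $(1+f,g)+U(f\m)$ is a symbol.
\end{lemma}

\begin{proof}
Suppose $\alpha\in(f,g)+U(\m^n)$, $n\ge1$. Modulo $U(\m^{n+1})$ we have $\alpha\equiv(f,g)+(1+a,g)+(f,1+c)$ with $a,c\in\m^n$. By \eqref{units}, $\alpha\equiv(f(1+a),g(1+c))$.

Suppose $\alpha\in(1+f,g)+U(f\m^n)$. Modulo $U(f\m^{n+1})$ we have $\alpha\equiv(1+f,g)+(1+a,g)+(1+fc,f)$ with $a\in f\m^n$, $c\in\m^n$. By \eqref{St} and \eqref{units}, $(1+fc,f)\equiv(1+f,1-c)$. Hence $\alpha\equiv((1+f)(1+a),g(1-c))$, and $(1+f)(1+a)=1+f'$ with $f'\in f(1+\m)$.

In both cases we have replaced $n$ by $n+1$. For large $n$, $U(\m^n)=0$.
\end{proof}

The discrete case is essentially known (compare [Zh24]). We include the short proof.

\begin{lemma}\label{discrete}
In case (I), every $\alpha\in\Br(E)[p]$ is a symbol.
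\end{lemma}

\begin{proof}
Since $\Omega^2_\kappa=0$, we have $K_2(\kappa)/p=0$ by [BK86, Theorem 2.1]. So $\alpha\in(u,\pi)+U(\m)$ for a unit $u$. If $\bar u\notin\kappa^p$, apply Lemma \ref{newton}. Otherwise we may assume that $\alpha\in U(\m^n)\smallsetminus U(\m^{n+1})$ with $n\ge1$. If $v(\pi^n)=\gamma_\infty$, then $\alpha$ is split by an unramified extension. As $\Br(\kappa)=0$, it then has the form $(w,\pi)$.

Let $v(\pi^n)<\gamma_\infty$, and choose a unit $z$ with $\bar z\notin\kappa^p$. By the Steinberg relation, $\rho_n$ kills $\bar a\dlog(\pi^na)=d\bar a+n\bar a\dlog\pi$ for every unit $a$. If $p\nmid n$, it follows that $\alpha\equiv(1+\pi^na,z)$ modulo $U(\m^{n+1})$ for some unit $a$, and $\pi^na,z$ are independent.

If $p\mid n$, then $\rho_n$ kills $d\kappa$. It also kills $\bar a^p\dlog s$, because $1+\pi^na^p\equiv(1+\pi^{n/p}a)^p$ modulo $\m^{n+1}$. Since $\Omega^1_\kappa=d\kappa+\kappa^p\dlog\bar z$, we get $\alpha\equiv(1+\pi^nb,\pi)$ with $\bar b\notin\kappa^p$. Then $\pi^nb,\pi$ are independent. In both cases Lemma \ref{newton} applies.
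\end{proof}

We turn to case (II). For an ideal $I$ generated by monomials, let $I_\gamma$ (resp.\ $I_\gamma^+$) be the ideal generated by the monomials in $I$ of value $\ge\gamma$ (resp.\ $>\gamma$). Only finitely many monomials of $A$ have value below a given bound. A \textbf{reduced sum of value $\gamma$} is a non-empty sum
\[
\sum_m(1+c_m\x^m,\ \x^{n_m})
\]
over distinct monomials $\x^m\in\m$ of value $\gamma$, where $c_m\in A^\times$ and $m,n_m$ are independent modulo $p$.

Modulo $U(\x^m\m)$, the class $(1+c\x^m,\x^n)$ is additive in $c$ and in $n$, and depends only on $c\bmod\m$ and $n\bmod p$. It vanishes for $n=m$, by the Steinberg relation and \eqref{units}. Hence, modulo $U(\m^+_\gamma)$, we may replace each $n_m$ in a reduced sum by any vector independent of $m$, at the cost of changing the unit $c_m$.

\begin{lemma}\label{lead}
Let $I=\m$, or let $I=(x^{N+1}y)$ and assume $p\in x^\epsilon A^\times$ for some $\epsilon$. Every non-zero $\beta\in U(I)$ is congruent modulo $U(\m_\gamma^+)$ to a reduced sum of some value $\gamma<\gamma_\infty$, whose monomials $\x^m$ lie in $I$.
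\end{lemma}

\begin{proof}
Take $\gamma$ maximal with $\beta\in U(I_\gamma)$. Then $\gamma<\gamma_\infty$. Modulo $U(I_\gamma^+)$, $\beta$ is a sum of terms $(1+c\x^m,\x^n)$ with $\x^m\in I$ of value $\gamma$. For each $m\notin p\Z^2$, the terms combine into at most one term with $n$ independent of $m$.

If $m\in p\Z^2$, we may take $c=c_1^p$. Then $1+c\x^m\in(1+c_1\x^{m/p})^p(1+p\x^{m/p}A)$. We claim that $p\x^{m/p}\in I_\gamma^+$, so that the term can be dropped. Its value is $v(p)+\gamma/p>\gamma$. If $I=(x^{N+1}y)$, it is divisible by $y$, and its exponent of $x$ is $\epsilon+m_1/p>m_1$, since $m_1v(x)<\gamma_\infty$. This proves the claim. The remaining sum is non-empty by the maximality of $\gamma$.
\end{proof}

Let $U_x(x^i)$ be the group generated by the $(1+a,s)$ with $a\in x^iA$ and $s\in x^\Z A^\times$.

\begin{lemma}\label{nopole}
If $p\in x^\epsilon A^\times$ and $i\ge1$, then $U_x(x^i)\subseteq U(x^iy)$.
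\end{lemma}

\begin{proof}
The left side vanishes when $v(x^i)\ge\gamma_\infty$. So it suffices to show, for $v(x^i)<\gamma_\infty$, that it lies in $U'=U(x^iy)+U_x(x^{i+1})$. We have $A^\times=A^{\times p}(1+xA)(1+yA)$. So \eqref{St} shows that $(1+a,u)\in U'$ for $a\in x^iA^\times$ and $u\in A^\times$, hence for all $a\in x^iA$.

Modulo $U'$, a symbol $(1+a,x)$ is zero or equals $(1+c^px^i,x)$ with $c$ a unit. If $p\nmid i$, then $i$ times this class is $(1+c^px^i,-1)\in U'$. If $p\mid i$, then it lies in $U_x(x^{\epsilon+i/p})\subseteq U_x(x^{i+1})$, as in the preceding proof.
\end{proof}

\begin{definition}
Let $N,h\ge1$. A class $\alpha$ has \textbf{type $(N,h)$} in a chart if $p\in x^\Z A^\times$ and
\[
\alpha\in(1+cx^Ny^h,\ \x^n)+U(x^Ny^{h+1})+U(x^{N+1}y),
\]
where $c$ is a unit and $(N,h),n$ are independent modulo $p$.
\end{definition}

\begin{lemma}\label{step}
Suppose that $\alpha$ is congruent modulo $U(\m_\gamma^+)$ to a reduced sum of value $\gamma<\gamma_\infty$. Suppose that the exponents $m_2$ in this sum lie in an interval of length $w$.
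\begin{enumerate}
\item[(a)] If $v(x)/v(y)$ is irrational, then $\alpha$ is a symbol.
\item[(b)] If $v(x)/v(y)=d/d'$ in lowest terms, then $\alpha$ has type $(N,h)$ in some chart $(A',x',y')$, where $Nv(x')=\gamma$ and $h\le w/d+1$. If $d=1$, then $x'=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Perform quadratic transforms along $v$. As long as the two parameters have distinct values, this is the Euclidean algorithm on the values. It produces charts with the same group of Laurent monomials.

(a) The sum has a single term, with monomial $\x^m$. After finitely many steps we reach a chart $(A',\m')$ in which the generators of $\m_\gamma^+$ lie in $\x^m\m'$. Apply Lemma \ref{newton}.

(b) We reach parameters of equal value. One more transform gives a basis $x',z$ of the group of Laurent monomials, with $z=(y^d/x^{d'})^{\pm1}$ a unit of the new ring $A'$. If $d=1$, then $x'=x$. Choose $c_0\in A^{\times p}$ with the same residue as $z$. Then $x'$ and $y'=1-z/c_0$ are regular parameters of $A'$, and $A'/(x')$ is the localization at $z=\bar c_0$ of the polynomial ring in $z$ over the residue field.

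We have $S\subseteq x'^{\,\Z}A'^\times$ and $\m_\gamma^+\subseteq(x'^{N+1})$, where $N=\gamma/v(x')$. We compute modulo $U_{x'}(x'^{N+1})$. This group contains $U(\m^+_\gamma)$, and lies in $U(x'^{N+1}y')$ by Lemma \ref{nopole}. The monomials of the sum are $x'^Nz^j$, with $j$ in an interval of length $w/d$. A non-zero Laurent polynomial with exponents in such an interval vanishes at $\bar c_0$ to order at most $w/d$.

Suppose $p\nmid N$. We may take all $\x^{n_m}$ equal to $z$. Then $\alpha\equiv(1+x'^Nf(z),z)$, where $f=\sum c_mz^j$. Modulo $x'$ we have $f\equiv uy'^b$, with $u$ a unit and $b\le w/d$. So $\alpha\equiv(1+ux'^Ny'^b,\,1-y')$. By \eqref{St} and \eqref{units}, this lies in
\[
(1+u'x'^Ny'^{b+1},\ y')+U(x'^Ny'^{b+1}\m')
\]
for some unit $u'$. Thus $\alpha$ has type $(N,b+1)$.

Suppose $p\mid N$. Then all the $j$ are prime to $p$, and we may take all $\x^{n_m}$ equal to $x'$. So $\alpha\equiv(1+x'^Nf(z),x')$. The derivative of $\bar f$ is non-zero, and vanishes at $\bar c_0$ to some order $b\le w/d$. Therefore the first exponent prime to $p$ in the expansion of $\bar f$ in powers of $y'$ is $b+1$. That is, $f\equiv g^p+uy'^{b+1}$ modulo $x'$, with $g\in A'$ and $u$ a unit. Since $\gamma<\gamma_\infty$, we have $1+x'^Ng^p\equiv(1+x'^{N/p}g)^p$ modulo $x'^{N+1}$. Hence $\alpha\equiv(1+ux'^Ny'^{b+1},x')$, which has type $(N,b+1)$ as $p\nmid b+1$.
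\end{proof}

\begin{proposition}\label{rankone}
Let $\alpha=\sum_i(a_i,b_i)$, where all $a_i,b_i$ lie in the group $S$ of some chart. Then $\alpha$ is a symbol.
\end{proposition}

\begin{proof}
Assume that it is not. We have $\alpha\in(x^j,y)+U(\m)$ for some $j$, and $p\mid j$ by Lemma \ref{newton}. By Lemmas \ref{lead} and \ref{step}, $\alpha$ has some type $(N,h)$ in some chart, with $Nv(x)<\gamma_\infty$. If $h=1$, Lemma \ref{newton} applies with $f=cx^Ny$. So $h\ge2$.

Write $\alpha=(1+cx^Ny^h,\x^n)+\beta_0+\beta_1$, with $\beta_0\in U(x^Ny^{h+1})$ and $\beta_1\in U(x^{N+1}y)$. Let $\gamma_1$ be the value given by Lemma \ref{lead} for $\beta_1$, with $\gamma_1=\infty$ if $\beta_1=0$. Put $\gamma=\min(\gamma_1,v(x^Ny^h))$. Then $\alpha\in U(\m_\gamma)$, so $\gamma<\gamma_\infty$.

As $x^Ny^h\notin(x^{N+1}y)$, no cancellation occurs, and $\alpha$ is congruent modulo $U(\m^+_\gamma)$ to a reduced sum of value $\gamma$. Each of its monomials either is $x^Ny^h$, or is divisible by $x^{N+1}y$ and has value at most $v(x^Ny^h)$. Thus $1\le m_2\le h$ for all of them, and $\gamma>Nv(x)$.

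By Lemma \ref{step}, $\alpha$ has a type $(N',h')$ in a new chart, with $h'\le(h-1)/d+1$. Either $h'<h$, or $h'=h$ and $d=1$. In the latter case $x'=x$ and $N<N'<\gamma_\infty/v(x)$. So the procedure cannot be repeated indefinitely, a contradiction.
\end{proof}

We can now prove the Period--Index Theorem.

\begin{theorem}\label{PI}
If $\chr K=0$ and $k$ is algebraically closed of characteristic $p>0$, then $\ind(\alpha)=\per(\alpha)$ for all $\alpha\in\Br(K)$.
\end{theorem}

\begin{proof}
By [COP02, Theorem 2.1] we may assume that $\alpha$ is $p$-primary. The hypotheses pass to finite extensions of $K$. By induction on the period (split $p\alpha$ first), we may assume that $p\alpha=0$. We may also assume that $\mu_p\subseteq K$. Suppose $p^2\mid\ind(\alpha)$.

Consider an integral curve on a model. Its function field $\kappa$ is either the function field of a curve over $k$, or a complete discretely valued field with residue field $k$. So $\Br(\kappa)=0$ by the theorems of Tsen and Lang, and $[\kappa:\kappa^p]=p$ if $\chr\kappa=p$. Hence $\alpha$ has index at most $p$ over the completion, and so over the henselization, of $K$ along this curve. This is Lemma \ref{discrete} if $\chr\kappa=p$. If $\chr\kappa=0$, the class has the form $(u,\pi)$ there.

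By Proposition \ref{index}, a model $X_0$ therefore has a closed point $Q_0$ with $p^2\mid\ind(\alpha_{K_{Q_0}})$. Apply the same argument to the ring $R_{Q_0}$ and the blow-up of its closed point, and repeat. We get successive blow-ups $X_i$, and closed points $Q_{i+1}$ over $Q_i$, with $p^2\mid\ind(\alpha_{K_{Q_i}})$ for all $i$. By [Ab56, Lemma 12], $V=\bigcup\mathcal O_{X_i,Q_i}$ is a valuation ring of $K$. Its residue field is $k$. Let $E$ be the henselization of $K$ at $V$. It is the union of the fields $\Quot(\mathcal O^h_{X_i,Q_i})\subseteq K_{Q_i}$, so $p^2\mid\ind(\alpha_E)$.

Suppose that $V$ has a non-zero, non-maximal prime $\mathfrak P$. For large $i$, $\mathfrak P$ meets $\mathcal O_{X_i,Q_i}$ in a prime of height one. So $V_{\mathfrak P}$ is the local ring of a curve on $X_i$, and $E$ contains the henselization of $K$ along that curve. This contradicts the second paragraph.

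Thus $V$ has rank one. Write $\alpha=\sum(a_j,b_j)$ over $K$. By embedded resolution, for large $i$ the elements $a_j,b_j,p$ are units times monomials in regular parameters of $\mathcal O_{X_i,Q_i}$. Proposition \ref{rankone} shows that $\alpha_E$ is a symbol, a contradiction.
\end{proof}

\section{Restrictions on Sylow subgroups}

In this section $L/K$ is a $G$-Galois maximal subfield of a division algebra of class $\alpha$. Let $G_\ell$ be a Sylow $\ell$-subgroup of $G$. The $\ell$-primary component $\alpha_\ell$ of $\alpha$ has index $|G_\ell|$. We begin with the tame argument of [Sch68] and [HHK11].

\begin{lemma}\label{tame}
Suppose that the residue of $\alpha_\ell$ at some discrete valuation of $K$, of residue characteristic $\ne\ell$, has order $n=|G_\ell|$. Then $G_\ell$ is metacyclic. It is abelian if $\mu_n\subseteq K$.
\end{lemma}

\begin{proof}
Complete $K$ and $L$, and pass to the fixed field of a Sylow $\ell$-subgroup $H$ of the decomposition group. The residue $\chi$ still has order $n$. The inertia group $I$ of $H$ is cyclic. Since $L$ splits $\alpha_\ell$, the character $|I|\chi$ factors through $H/I$. Its order is $n/|I|\ge|H/I|$. Hence $|H|=n$ and $H/I$ is cyclic. If $\mu_n\subseteq K$, then $I$ is central, so $H$ is abelian.
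\end{proof}

\begin{proposition}\label{star}
The group $G$ satisfies $(*)$.
\end{proposition}

\begin{proof}
Let $\ell\ne p$ divide $|G|$, and put $n=|G_\ell|$. By [COP02, Theorem 2.1], period equals index over $K$ for classes of order prime to $p$. So $\beta=(n/\ell)\alpha_\ell\ne0$. Suppose that $\beta$ is unramified along all curves of a model $X$. By purity, $\beta\in\Br(X)$. The residue field of a point $\xi\in Y$ is separably closed, or is the function field of a curve over $k$, so its Brauer group has no $\ell$-torsion. Hence $\beta$ vanishes over all $K_\xi$, contrary to Proposition \ref{index}. So some residue of $\alpha_\ell$ has order $n$. By Hensel's lemma $\mu_n\subseteq K$, and Lemma \ref{tame} applies.
\end{proof}

For the next two lemmas, $M$ is a complete discretely valued field of characteristic $0$ which contains $\mu_p$, and whose residue field $\kappa$ has characteristic $p$ and satisfies $[\kappa:\kappa^p]=p$. We normalize $v(p)=1$. We say that $a\in M^\times$ has \textbf{level $\ge\lambda$}, where $\lambda>0$, if $a\in M^{\times p}(1+f)$ with $v(f)\ge\lambda$. Every element has level $\ge0$.

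Let $\widetilde M$ be a complete discretely valued extension of $M$. For a $p$-primary $\gamma\in\Br(M)$ and $u\in\widetilde M^\times$, let $\{\gamma,u\}\in H^3(\widetilde M,\Q_p/\Z_p(2))$ be the cup product. If $a$ has level $\ge\lambda$ and $u$ is a principal unit with $v(u-1)>\frac p{p-1}-\lambda$, then $(a,u)=0$ by \eqref{St}. Hence
\begin{equation}\label{van}
\{(a,z),u\}=0\quad\text{for all }z\in M^\times .
\end{equation}
For a finite extension $M'/M$, we apply this to each factor of $M'\otimes_M\widetilde M$.

\begin{lemma}\label{three}
Any three elements of $M^\times$ can be labelled $a,b,c$ so that $c$ has level $\ge1$ in $M(a^{1/p},b^{1/p})$.
\end{lemma}

\begin{proof}
Let $\Omega_M$ be the module of logarithmic differentials of $O_M$, modulo $p$. As $O_M/p$ is a truncated polynomial ring over $\kappa$, this module is free over $O_M/p$ with basis $\dlog\pi,\dlog z$. Here $\pi$ is a uniformizer and $\bar z\notin\kappa^p$. Every submodule of $\Omega_M$ is generated by two elements. By Nakayama's lemma, we can label the elements so that $\dlog c\in O_M\dlog a+O_M\dlog b$. Then $\dlog c=0$ in $\Omega_{M'}$, where $M'=M(a^{1/p},b^{1/p})$.

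Let $\pi'$ be a uniformizer of $M'$. Reducing modulo $\pi'$ shows that $c$ is a $p$-th power times a principal unit $1+\pi'^nu$, with $u$ a unit (or that $c$ is a $p$-th power). Suppose $v(\pi'^n)<1$. The vanishing of $\dlog c$ gives $n\dlog\pi'+\dlog u\equiv0$ modulo $\pi'$. So $p\mid n$ and $\bar u$ is a $p$-th power. We can then increase $n$ by dividing by a $p$-th power. After finitely many steps, $v(\pi'^n)\geq1$.
\end{proof}

The trace estimates below are of the kind used in Hyodo's theory of the depth of ramification [Hy87].

\begin{lemma}\label{cube}
Let $p$ be odd, and let $M'/M$ be Galois with a group of order $p^3$ and exponent $p$. If $\gamma\in\Br(M'/M)$ and $u\in\widetilde M$ satisfies $v(u-1)>\frac1{p-1}$, then $\{p^2\gamma,u\}=0$.
\end{lemma}

\begin{proof}
Suppose first that the group is abelian. Write $M'=M_2(c^{1/p})$, where $M_2=M(a^{1/p},b^{1/p})$ and $a,b,c$ are as in Lemma \ref{three}. Over $M_2$ we have $\gamma=(c,z)$ for some $z$, so $\{\gamma_{M_2},u\}=0$ by \eqref{van}. Corestriction gives the claim.

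Otherwise the group is the Heisenberg group. Let $M(a^{1/p},b^{1/p})$ be the fixed field of its centre. This field splits $p\gamma$. Since it embeds in a Heisenberg extension, $(a,b)=0$. So $b=N(b_1)$ for some $b_1$ in $M_1=M(a^{1/p})$. We claim that there are $d\in[0,1]$ and $\theta\in M_1^\times$ such that
\[
v(\Tr\theta)-v(\theta)\le d,\qquad b\text{ has level }\ge d\text{ in }M_1.
\]
If $M_1/M$ is unramified, take $d=0$. Otherwise the largest level $\lambda$ of $a$ is less than $\frac{p}{p-1}$. Put $d=1-\lambda(p-1)/p$. If $\lambda>0$, we may assume that $a=1+f$ with $v(f)=\lambda$, and we put $y=a^{1/p}-1$ and $\theta=y^{p-1}$. If $\lambda=0$, put $f=a$, $y=a^{1/p}$ and $\theta=1$. In both cases $\Tr\theta=p$ and $v(\theta)=1-d$.

By the maximality of $\lambda$, $f$ is not a $p$-th power times a principal unit of $M$. As $y^p/f$ is a principal unit, it follows that $v(\sum_{i<p}c_iy^i)=\min v(c_iy^i)$ for $c_i\in M$. A generator $\sigma$ of $\Gal(M_1/M)$ satisfies $v(\sigma y/y-1)=d/(p-1)$. Therefore $v(\sigma w-w)\ge v(w)+d/(p-1)$ for all $w\in M_1$. By induction, $v(b_1^{(\sigma-1)^i}-1)\ge id/(p-1)$ for $i\ge1$. Since $1+\sigma+\dots+\sigma^{p-1}\equiv(\sigma-1)^{p-1}$ modulo $p$, the claim follows.

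Now put $u'=\exp\bigl(p\,\theta\log u/\Tr\theta\bigr)\in M_1\otimes_M\widetilde M$. The argument of $\exp$ has value greater than $\frac p{p-1}-d\geq\frac1{p-1}$. So the series converges, $v(u'-1)>\frac p{p-1}-d$, and $N(u')=u^p$. Over $M_1$ we have $p\gamma=(b,z)$ for some $z$. By the projection formula and \eqref{van},
\[
\{p^2\gamma,u\}=\{p\gamma,N(u')\}=\operatorname{Cor}\{(b,z),u'\}=0.\qedhere
\]
\end{proof}

For the rest of this section, $R=O[[x]]$ is as in parts (b) and (c) of the Main Theorem. Let $\tau$ be a uniformizer of $O$ and $F=\Quot(O)$. Let $\widehat K$ be the completion of $K$ at $(\tau)$. Its residue field is $k((x))$.

\begin{lemma}\label{wild}
Let $\beta\in\Br(K)[p]$ be unramified at all height one primes of $R$ other than $(\tau)$. If $\beta$ is split by an unramified extension of $\widehat K$, then $\beta=0$.
\end{lemma}

\begin{proof}
Let $\tau'$ be a root of $T^p+\tau T^{p-1}-\tau$. Then $1/\tau'$ is a root of $Z^p-Z=1/\tau$, so $F(\tau')/F$ is cyclic of degree $p$ [MW56]. It is totally ramified. Put $R'=O[\tau'][[x]]$ and $K'=K(\tau')$. The ramification index $p$ kills the residue of $\beta$ at $\tau$. So $\beta_{K'}$ is unramified at all height one primes of $R'$, and by purity $\beta_{K'}\in\Br(R')=0$.

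Thus $\beta$ is the cyclic class of $K'/K$ and some $f\in K^\times$. Each height one prime $\q\ne(\tau)$ either splits in $K'$ or satisfies $p\mid v_\q(f)$. Also $\tau=\pm N(\tau')$, and $R'$ is factorial. So after multiplying $f$ by a norm we may assume that $f\in R^\times$.

Over some finite unramified extension of $\widehat K$, the unit $f$ is a norm from a totally ramified extension of degree $p$. Hence $\bar f\in k[[x]]$ is a $p$-th power in a separable extension of $k((x))$, and so in $k[[x]]$. We may therefore assume that $f\in1+\tau R$. But $N(1-a\tau')=1+\tau(a-a^p)$ for $a\in R$, and $a\mapsto a-a^p$ is surjective on $R$ by Hensel's lemma. So $f$ is a norm.
\end{proof}

\begin{proposition}\label{necessary}
\begin{enumerate}
\item[(a)] If $e<p-1$, then $G_p$ is metacyclic.
\item[(b)] For arbitrary $e$, if $G_p\cong(\Z/p)^r$, then $r$ is bounded in terms of $p$ and $e$.
\end{enumerate}
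\end{proposition}

\begin{proof}
Suppose that $G_p$ is not metacyclic, and let $p^r$ be its order. By Theorem \ref{PI}, $\beta=p^{r-1}\alpha_p\ne0$. The height one primes other than $(\tau)$ have residue characteristic $0$, so $\beta$ is unramified at all of them, by Lemma \ref{tame}. By Lemma \ref{wild}, no unramified extension of $\widehat K$ splits $\beta$.

We now use a theorem of Kato [Ka89, Propositions 6.1 and 6.3]. A class of order $p$ that is not split by an unramified extension has positive Swan conductor. This means that there are a complete discretely valued extension of $\widehat K$ with the same uniformizer $\tau$, and a principal unit $u$ in it, such that $\{\beta,u\}\ne0$. Note that $v(u-1)\ge1/e$.

As $\alpha_p$ has order $p^r$ over $\widehat K$, the decomposition group of $L/K$ at $(\tau)$ contains a Sylow $p$-subgroup of $G$. Let $M$ be its fixed field in the completion of $L$, with $\mu_p$ adjoined. Then $[M:\widehat K]$ is prime to $p$, and $\Gal(LM/M)\cong G_p$. Passing to a suitable compositum, we have $\{\beta,u\}\ne0$ over a complete discretely valued extension $\widetilde M$ of $M$.

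(a) Here $p$ is odd. A $p$-group $P$ of odd order with $|P/P^p|\le p^2$ is metacyclic [Hu67, III.11.4]. So $G_p$ has a quotient of order $p^3$ and exponent $p$. The corresponding extension of $M$ splits $\gamma=p^{r-3}\alpha_p$, and $p^2\gamma=\beta$. Since $1/e>1/(p-1)$, this contradicts Lemma \ref{cube}.

(b) Write $LM/M$ as a tower of $r$ Kummer extensions of degree $p$. By Lemma \ref{three}, we can arrange that in $\lfloor r/3\rfloor$ of the steps we adjoin $(1+f)^{1/p}$ with $v(f)\ge1$. In such a step, $\theta=((1+f)^{1/p}-1)^{p-1}$ satisfies $v(\Tr\theta)-v(\theta)\le1/p$. In the other steps $\theta=1$ gives the bound $1$. Composing the traces, we find $\theta\in LM$ with
\[
\Tr_{LM/M}\theta=1,\qquad v(\theta)\ge-r+\lfloor r/3\rfloor(1-1/p).
\]
Choose $j$ with $p^j\ge e$. For $r>j$, the element $w=u^{p^{r-1}}$ satisfies $v(w-1)\ge r-j$. If $r$ is large in terms of $j$ and $p$, then $\exp(\theta\log w)$ converges in $LM\otimes_M\widetilde M$ and has norm $w$. Since $LM$ splits $\alpha_p$, we get $\{\beta,u\}=\{\alpha_p,w\}=0$, a contradiction.
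\end{proof}

\section{Patching and admissibility}

We return to a general ring $R$. The first step reduces the construction problem to the Sylow $p$-subgroup $G_p$, which is understood to be trivial if $p=0$.

\begin{proposition}\label{sylow}
Let $G$ satisfy $(*)$. Suppose that $G_p$ is admissible over $K$, or that $\chr K=0$ and $G_p$ is abelian of rank at most $2$. Then $G$ is admissible over $K$.
\end{proposition}

\begin{proof}
In the first case, let $(\varphi_0,\alpha_0)$ be a $G$-pair with image $G_p$ and $\ind(\alpha_0)=|G_p|$, and let $\mathcal L$ be the set of prime divisors $\ell\ne p$ of $|G|$. In the second case, take the trivial pair and all prime divisors of $|G|$.

By Lemma \ref{small}, there is a closed point on some model whose field contains the fixed field of $\ker\varphi_0$, as well as the $|G_\ell|$-th roots of unity for all $\ell\in\mathcal L$. Blow up this point. Choose distinct closed points $Q_\ell$, $\ell\in\mathcal L$, on the exceptional curve, at which $Y$ is regular. Each $K_{Q_\ell}$ contains these roots of unity, and $(\varphi_0,\alpha_0)$ is trivial over it.

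Fix $\ell\in\mathcal L$, and write $G_\ell=\Z/q\times\Z/q'$ and $n=qq'$. Let $t,s$ be regular parameters at $Q_\ell$, with $t$ defining $Y$. Put
\[
a=\frac{s+t^N}{s},\qquad b=\frac{s+t^{N+1}}{s+t^N}.
\]
For large $N$, both are $n$-th powers in the field of the unique branch $\wp=(t)$. The Kummer characters of $a^{1/q}$ and $b^{1/q'}$ define $\varphi_\ell\colon\Gal(K_{Q_\ell})\to G_\ell$. Together with the class $(a,b)_n$ of the symbol algebra of degree $n$, this gives a $G$-pair which is trivial over $K_\wp$.

Consider the rank two valuation given by the $s$-adic order followed by the $t$-adic order. The values of $a$ and $b$ are $(-1,N)$ and $(0,1)$. The values of norms from $K_{Q_\ell}(a^{1/n})$ lie in $n\Z^2+\Z(-1,N)$. So $b^j$ is a norm only if $n\mid j$, and $(a,b)_n$ has order $n$.

Apply Proposition \ref{patch} to get a $G$-pair $(\varphi,\alpha)$ over $K$. Then $|G_\ell|$ divides $\ind(\alpha)$ for all $\ell\in\mathcal L$. In the first case, if $G_p\ne1$, Proposition \ref{index} gives $\xi\in Y$ with $\ind((\alpha_0)_{K_\xi})=|G_p|$. This $\xi$ is none of the $Q_\ell$, so $|G_p|$ divides $\ind(\alpha)$ too. Thus $|G|$ divides $\ind(\alpha)$.
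\end{proof}

The next construction works both in characteristic $p$ and in highly ramified mixed characteristic. As in [Sa77], the idea is that a Galois extension which is close to a purely inseparable one splits the same cyclic algebra.

\begin{proposition}\label{deep}
For every finite $p$-group $P$ there is an integer $e_0$ with the following property. Let $O$ be a complete discrete valuation ring with uniformizer $\tau$ and algebraically closed residue field of characteristic $p$, such that $p\in\tau^{e_0}O$. (We allow $\chr O=p$.) Suppose that $O\subseteq R$, and that $\tau$ is a uniformizer at some height one prime $\p$ of $R$. Then $P$ is admissible over $K$.
\end{proposition}

\begin{proof}
Let $|P|=n=p^r>1$. The constants below depend only on $P$. The residue field $\kappa(\p)$ is discretely valued of characteristic $p$, hence imperfect. Choose $x\in R$ whose image in $\kappa(\p)$ is not a $p$-th power.

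\smallskip
\emph{Part A: A cyclic class.} The Witt vector $(a,0,\dots,0)$ defines a $\Z/n$-Galois \'etale cover of $\F_p[a]$, whose first layer is $z^p-z=a$. Lift it to the henselization of $\Z[a]$ along $p$, and spread out. We get an \'etale $\Z[a]$-algebra $B$ with $B/pB=\F_p[a]$, and a $\Z/n$-Galois $B$-algebra $Z$. Its layer $Z_1$ of degree $p$ contains an element $z$ with $z^p-z-a\in pZ_1$. Fix $\theta\in Z$ of trace $1$.

Write $B=\Z[a][y_1,\dots,y_m]/(g_1,\dots,g_m)$ with invertible Jacobian. Choose $y^0\in\Z[a]^m$ which solves these equations modulo $p$. Substitute $a=x/\tau^p$. Then $y^0$, the Taylor coefficients of $g$ at $y^0$, the vector $g(y^0)/p$, and a fixed inverse modulo $p$ of the Jacobian matrix at $y^0$ all have poles of bounded order in $\tau$. For large $e_0$, Hensel's lemma gives a solution $y\in y^0+\tau R^m$. We obtain a homomorphism $B\to R[1/\tau]$, under which each given element of $B$ has a pole of order bounded independently of $O$ and $R$. Let $\chi$ be the character of $\Gal(K)$ defined by $Z\otimes_BK$, and put $\alpha=(\chi,\tau)$.

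The element $(z^p-z-a)/p$ is integral over $B$. So for large $e_0$, the element $z^p-z-x/\tau^p$ is integral at every place over $\p$. Hence $(\tau z)^p$ has residue $\bar x$, and $Z_1\otimes_BK$ is a field with inseparable residue extension of degree $p$ at $\p$. The norms from this field have order divisible by $p$ at $\p$, so $\tau$ is not a norm. Thus $p^{r-1}\alpha\ne0$, and $\alpha$ has order $n$.

Write $N(1+b\theta)=1+b+\sum_{i=2}^ns_ib^i$, and choose a constant $c\ge0$ such that the $s_i$ map into $\tau^{-c}R$. Let $R'$ be a finite $R$-algebra and $w\in1+\tau^{c+1}R'$. The map $b\mapsto w-1-\sum s_ib^i$ is a $\tau$-adic contraction of $\tau^{c+1}R'$. Its fixed point shows that $w$ is a norm from $Z\otimes_BR'[1/\tau]$.

\smallskip
\emph{Part B: A splitting algebra.} Let $F=\Quot(O)$. Choose $j>n(c+1)$ prime to $p$, and assume $e_0>j$. Let $d$ be the rank of $P/\Phi(P)$, and let $c_1,\dots,c_d\in O$ have $\F_p$-independent residues. The equations $z^p-z=c_i\tau^{-j}$ define an elementary abelian extension of $F$ of rank $d$, all of whose subextensions of degree $p$ have ramification break $j$ (see [MW56] for characteristic $0$).

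By Lang's theorem $F$ is $C_1$, so $\Gal(F)$ is projective. Hence this extension is the fixed field of $\Phi(P)$ in a $P$-Galois extension $F'/F$, which is totally ramified. The first break of $F'/F$ is the break of a subextension of degree $p$, so it equals $j$. The norm of $F'/F$ is surjective, so there is a uniformizer $\tau'$ of $F'$ with norm $\tau$. Then
\[
w=\tau/\tau'^{\,n}=\prod_{\sigma\in P}\sigma\tau'/\tau'\in1+\tau'^{\,j}O_{F'}\subseteq1+\tau^{c+1}O_{F'}.
\]
Apply Part A to $R'=R\otimes_OO_{F'}$. Over the $P$-Galois algebra $K\otimes_FF'$ we get $\alpha=n(\chi,\tau')+(\chi,w)=0$. Thus we have a $P$-pair whose class has order $|P|$.
\end{proof}

The local extension in the next proof is the analogue of the tame extensions used by Liedahl over number fields [Lid94].

\begin{proposition}\label{meta}
Let $R=O[[x]]$ be as in the Main Theorem, with $p$ odd and $p\nmid e$. Then every metacyclic $p$-group $P$ is admissible over $K$.
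\end{proposition}

\begin{proof}
By Proposition \ref{sylow} we may assume that $P$ is not abelian. Write $P=\langle\rho\rangle\langle\sigma\rangle$, where $\rho$ has order $m$ and $\sigma\rho\sigma^{-1}=\rho^q$. Put $n=|P|$ and $F=\Quot(O)$. The index of $\Gal(F(\mu_m)/F)$ in $(\Z/m)^\times$ divides $e$, so this group contains $q$. Let $F_1\subseteq F(\mu_m)$ be the fixed field of $q$.

As $\Gal(F_1)$ is projective, the cyclotomic character $\Gal(F_1)\to\langle q\rangle$ lifts to $\psi\colon\Gal(F_1)\to\langle\sigma\rangle$. It is surjective since $q\ne1$. Let $F_2/F_1$ be the cyclic extension of degree $n/m>1$ defined by $\psi$ modulo $\langle\rho\rangle$. It contains $\mu_m$. Since $H^1(F_1,\Q_p/\Z_p)$ is divisible, there is a character $\chi$ of $\Gal(F_1)$ of order $n$ such that $m\chi$ defines $F_2$.

Identify $\mu_m$ with $\langle\rho\rangle$. For a field $E\supseteq F_1$ and $u\in E^\times$, let $k_u\colon\Gal(E)\to\langle\rho\rangle$ be a Kummer cocycle of $u$. Then $\varphi_u(g)=k_u(g)\psi(g)$ is a homomorphism to $P$. We claim that the fixed field $E'$ of its kernel splits $(\chi,u)$. Indeed, $E'\supseteq F_2$. On $\Gal(F_2)$, the homomorphism $\psi$ has values in $\langle\rho\rangle$, so it equals $k_c$ for some $c\in F_2^\times$. Hence $cu=w^m$ for some $w\in E'$. Over $E'$ we get $(\chi,u)=(m\chi,w)-(\chi,c)=0$, because $\Br(F_2)=0$. So $(\varphi_u,(\chi,u))$ is a $P$-pair.

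Let $\q\subseteq R$ be generated by the minimal polynomial of a uniformizer of $F_1$ over $F$. Its residue field is $F_1$, so $F_1\subseteq K_\q^h$. By the Grunwald--Wang theorem for valued fields [LR03], every character of odd order of $\Gal(K^h_\q)$ is the restriction of a character of $\Gal(K)$ with values in the same cyclic group. So there is $\varphi_0\colon\Gal(K)\to\langle\sigma\rangle$ which agrees with $\psi$ over $K^h_\q$. They already agree over a finite extension $K'\supseteq KF_1$ of $K$ inside $K_\q^h$. Choose $Q,t,s$ for $K'$ as in Lemma \ref{small}(b).

Put $u=1+t^N/s\in K_Q$, with $N$ so large that $u$ is an $n$-th power in the field of the branch $\wp=(t)$. Over $K_\wp$, the pair $(\varphi_u,(\chi,u))$ agrees with $(\varphi_0,0)$. The residue field of the prime $(s)$ of $R_Q$ is $F_1$, and the residue of $(\chi,u)$ there is $\pm\chi$, of order $n$. Proposition \ref{patch} now gives a $P$-pair over $K$ whose class has index divisible by $n$.
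\end{proof}

We now assemble these results.

\begin{theorem}
The Main Theorem holds.
\end{theorem}

\begin{proof}
Condition $(*)$ is always necessary, by Proposition \ref{star}. By Proposition \ref{sylow}, a group satisfying $(*)$ is admissible once $G_p$ is.

(a) If $G_p$ is trivial, there is nothing more to prove. Let $\chr K=p>0$. By Hensel's lemma, $R\supseteq\overline\F_p$. Choose a height one prime $\p$, and an element $\tau\in\p$ which is a uniformizer at $\p$. Proposition \ref{deep} with $O=\overline\F_p[[\tau]]$ shows that $G_p$ is admissible.

(b) Necessity is Proposition \ref{necessary}(a). Since $e<p-1$, the prime $p$ is odd and does not divide $e$. So sufficiency follows from Proposition \ref{meta}.

(c) Apply Proposition \ref{deep} with $\p=(\tau)$ for the first assertion, and Proposition \ref{necessary}(b) for the second.
\end{proof}

\begin{remark}
Let $\chr K=p>0$ and let $P$ be a normal $p$-subgroup of $G$. For $\ell\ne p$, the groups $G$ and $G/P$ have isomorphic Sylow $\ell$-subgroups. By part (a), $G$ is admissible over $K$ if and only if $G/P$ is. This answers [Ta11, Question 3.2(2)] affirmatively.
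\end{remark}

\begin{remark}\label{last}
Let $R$ be any ring of mixed characteristic as in the Main Theorem. Then $(*)$ is necessary for admissibility, and it is sufficient when $G_p$ is admissible, in particular when $G_p$ is abelian of rank at most $2$. We have not determined which other $p$-groups can occur as $G_p$ in general. This remains open even for $R=O[[x]]$ with $e\ge p-1$, which includes $W(k)[[x]]$ for $p=2$. Part (c) shows that some bound on $e$ is needed in part (b). We do not know whether $p-1$ is the optimal one.
\end{remark}

\end{document}
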